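# Strata and two-sided cells in the double affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a simple group over $\mathbf C$, with Weyl group $W$, root lattice $Q$ and coroot lattice $\check Q$. Lusztig [L15] partitioned $G$ into finitely many strata. They are indexed by the set $\mathbf S(W)\subset\operatorname{Irr}(W)$ of Springer representations (with trivial local system) arising in all characteristics. In [L22] he singled out the distinguished strata and showed that every stratum is obtained from a distinguished stratum of a Levi subgroup.

Three subsets of $\mathbf S(W)$ are known to index two-sided cells [L84a], [L89].

- The special representations index the cells of $W$.
- The set $\mathbf S_1(W)$ of Springer representations of $G$ indexes the set $X_1$ of cells of $W_a=W\ltimes Q$.
- The corresponding set ${}'\mathbf S_1(W)$ for the dual group indexes the set ${}'X_1$ of cells of ${}'W_a=W\ltimes\check Q$.

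In [L15, 2.7] Lusztig asked for a set $X_2$ of "two-sided cells" indexed by the whole of $\mathbf S(W)$. He proposed that it should come from a filtration of the double affine Hecke algebra $\mathbf H$ by two-sided ideals, compatible with the Hecke algebras of $W_a$ and ${}'W_a$. There are two difficulties. No Kazhdan–Lusztig basis of $\mathbf H$ is available, and the two affine subalgebras do not see all the strata (in type $E_8$ they miss five).

In this paper we define $X_2$, prove that it has the properties Lusztig asked for, and determine which cells correspond to distinguished strata.

**0.2.** We regard $\mathbf H$ as an algebra over $\mathbf Z[v,v^{-1}]$; its second parameter $q$ is a central unit. The double affine Weyl group contains the affine Weyl groups attached to the connected centralizers of semisimple elements of $G$ and of the dual group. Their Hecke algebras map to $\mathbf H$ by homomorphisms which we call *parahoric* (see 1.3). A *KL element* of $\mathbf H$ is the image of a Kazhdan–Lusztig basis element $c_w$ under a parahoric homomorphism.

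A two-sided ideal $I$ of $\mathbf H$ is *thick* if it satisfies the following condition for every parahoric homomorphism $\iota$:

> if $\iota(\sum f_wc_w)\in I$ with all $f_w\in\mathbf N[v,v^{-1}]$, then $\iota(c_w)\in I$ whenever $f_w\ne0$.

Two KL elements are in the same *two-sided cell* of $\mathbf H$ if they belong to the same thick ideals. Let $X_2$ be the set of two-sided cells. In the Hecke algebra of a finite or affine Weyl group this definition gives the cells of [KL], because the structure constants are positive.

**0.3.** Setting $v=q=1$ and letting translations act trivially gives a homomorphism $\mathbf H\to\mathbf Z[W]$. Thus every representation of $W$ is an $\mathbf H$-module. Our main result is the following; the function $b$ is recalled in 0.6.

(a) *Let $c$ be a KL element. Among the irreducible representations of $W$ on which $c$ acts by a nonzero operator, exactly one has the smallest value of $b$. Denote it by $E(c)$. Then $c\mapsto E(c)$ induces a bijection $X_2\to\mathbf S(W)$.*

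This bijection has the following properties.

(b) *The Hecke algebras of $W_a$ and ${}'W_a$ induce imbeddings $X_1\to X_2$ and ${}'X_1\to X_2$. Under (a) they become the inclusions of $\mathbf S_1(W)$ and ${}'\mathbf S_1(W)$ in $\mathbf S(W)$.*

(c) *Number the elements of $\mathbf S(W)$ so that $b(E_1)\ge\dots\ge b(E_N)$. Let $I_k$ be the two-sided ideal generated by the cells indexed by $E_1,\dots,E_k$. Then*
$$0=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_N=\mathbf H,$$
*and a KL element $c$ lies in $I_k-I_{k-1}$ if and only if $E(c)=E_k$.*

An element $g=su$ of $G$ (Jordan decomposition) determines a unipotent class of $Z_G(s)^0$. This class determines a cell of the corresponding affine Weyl group, and hence a set of KL elements.

(d) *Two elements of $G$ lie in the same stratum if and only if their KL elements generate the same thick ideal.*

The subquotients in (c) cannot all be free over $\mathbf Z[v^{\pm1},q^{\pm1}]$. The same is true of any nontrivial filtration, since $\mathbf H$ specializes to a simple algebra when $v=1$ and $q$ is generic. We do not construct a basis of $\mathbf H$.

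**0.4.** Let $\mathbf H^{>d}$ be the ideal generated by the KL elements $c$ with $b(E(c))>d$. We say that $E\in\mathbf S(W)$ is *discrete* if it does not occur in any representation $\operatorname{Ind}_{W_K}^W\sigma$ annihilated by $\mathbf H^{>b(E)}$, where $W_K$ is a proper parabolic subgroup. For the Hecke algebra of $W_a$, the analogous condition picks out the finite cells (see 4.1). In §4 we prove:

(a) *A stratum is distinguished if and only if the corresponding $E\in\mathbf S(W)$ is discrete.*

Neither the definition of the cells nor that of discreteness refers to Springer's correspondence or to groups in positive characteristic.

**0.5.** In §2 we show that KL elements with different $E(c)$ lie in different cells. This rests on work of Lusztig [L87], [L89] and Bezrukavnikov [Be]. The positivity statement 2.2(b) is an affine counterpart of [L18].

In §3 we show that KL elements with the same $E(c)$ lie in the same cell. This is done case by case, without a computer. For classical types we use the sorting procedure of [St, Ch. 14]. For exceptional types we need from [L15, 1.5] only the number of strata.

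The specialization argument in 4.2 is a mixed characteristic version of an idea in [HS] and [BM].

**0.6. Notation.** Let $R$ be the root system of $G$ and $V$ its real span. For $e\in V$ and $e'\in V^*$ set
$$R_e=\{\alpha;\ \langle e,\check\alpha\rangle\in\mathbf Z\},\quad R_{e'}=\{\alpha;\ \langle\alpha,e'\rangle\in\mathbf Z\},\quad R_{e,e'}=R_e\cap R_{e'}.$$
Let $W_e,W_{e'},W_{e,e'}$ be the corresponding reflection subgroups of $W$. For $z=(e,e')$ we also write $R_z,W_z$.

For an irreducible representation $\sigma$ of a reflection subgroup, $b(\sigma)$ is the lowest degree in which $\sigma$ occurs in the symmetric algebra of $V$. We write $j$ for truncated induction. It preserves $b$, it is transitive, and from a parabolic subgroup it takes special representations to special representations.

By [L15, 1.1], $\mathbf S(W)$ consists of the representations $j_{W_{e,e'}}^W\sigma$ with $\sigma$ special. One obtains $\mathbf S_1(W)$ by taking $e'=0$, and ${}'\mathbf S_1(W)$ by taking $e=0$.

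## 1. The parahoric homomorphisms

**1.1.** Let $\tilde V=V\oplus\mathbf R\delta$ be the space of affine functions on $V^*$, where $\delta$ is the constant function $1$. The group $\mathbf W={}'W_a\ltimes(Q\oplus\mathbf Z\delta)$ acts properly on $\Omega=\tilde V\times V^*$. Here ${}'W_a$ acts on both factors, and the lattice translates the first factor. We write points of $\Omega$ as $(f,e')$, and denote the linear part of $f$ by $e$.

For $\alpha\in R$ and $m,n\in\mathbf Z$, the group $\mathbf W$ contains the *reflection*
$$(f,e')\mapsto\big(f-(\langle e,\check\alpha\rangle-m)(\alpha-n\delta),\ e'-(\langle\alpha,e'\rangle-n)\check\alpha\big).$$
Its fixed set, called a *mirror*, is given by $\langle e,\check\alpha\rangle=m$, $\langle\alpha,e'\rangle=n$.

The stabilizer of $(f,e')$ is generated by reflections, and it maps isomorphically onto $W_{e,e'}$. Indeed, if $(w,\lambda)$ fixes this point, then $w$ fixes $e'$ and $\lambda=f-wf$. So $\lambda$ lies in the span of the affine roots vanishing at $e'$, and hence in the lattice they generate. Thus $(w,\lambda)$ lies in the affine Weyl group of $R_{e'}$, where the assertion is standard.

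**1.2.** An invariant inner product identifies $V\times V^*$ with $V\otimes\mathbf C$. The mirrors are then inverse images of complex hyperplanes, so their normal planes are oriented.

Let $\Omega^0$ be the complement of the mirrors and let $\mathbf B=\pi_1(\Omega^0/\mathbf W)$. A positive half-turn around a mirror, at a general point of it, defines a conjugacy class in $\mathbf B$. Let $\mathbf H$ be the quotient of $\mathbf Z[v,v^{-1}][\mathbf B]$ by the relations $(T-v)(T+v^{-1})=0$ for all half-turns $T$.

By van der Lek's presentation of $\mathbf B$ [vdL], this is the double affine Hecke algebra [Ch] with equal parameters for the lattices $Q,\check Q$. We shall use only the definition just given. The homomorphism in 0.3 comes from $\mathbf B\to\mathbf W\to W$.

**1.3.** A *horizontal slice* is a fibre of the map $(f,e')\mapsto e'$. A *vertical slice* is a fibre of $(f,e')\mapsto e$. A mirror which meets a slice $S$ meets it in a hyperplane. The corresponding reflections generate an affine Weyl group $W_S$, namely $W_{e'}\ltimes\mathbf ZR_{e'}$ in the horizontal case and $W_e\ltimes\mathbf Z\check R_e$ in the vertical case.

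Choose a point $y$ in an alcove of $S$, and a path from $y$ to the base point of $\Omega^0$. For each wall $s$ of the alcove, let $T_s\in\mathbf B$ be given by the segment from $y$ to $s(y)$, modified by a positive half-turn around the mirror.

Let $z$ be a point in the closure of the alcove. The $T_s$ with $s(z)=z$ come from the standard generators of the fundamental group of a small ball at $z$, with the mirrors removed, modulo $W_z$. They therefore satisfy the braid relations of $W_z$ [Br]. Any two simple reflections whose product has finite order fix such a point $z$. Hence the $T_s$ define a homomorphism from the Hecke algebra of $W_S$ to $\mathbf H$.

These are the parahoric homomorphisms. Other choices of alcove and path change them by conjugation in $\mathbf B$. The slices $e'=0$ and $e=0$ give the Hecke algebras of $W_a$ and ${}'W_a$.

We normalize the Kazhdan–Lusztig basis so that $c_s=v-T_s$ and the structure constants $h_{x,y,z}$ lie in $\mathbf N[v,v^{-1}]$. With this convention the cell of the identity corresponds to the trivial representation. Positivity gives:

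(a) *The KL elements coming from one cell of $W_S$ lie in one cell of $\mathbf H$.*

**1.4.** Each point $z\in\Omega$ lies on one horizontal slice and one vertical slice. Its stabilizer $W_z$ is a finite parabolic subgroup of both affine Weyl groups.

(a) *The two resulting homomorphisms from the Hecke algebra of $W_z$ to $\mathbf H$ are conjugate under $\mathbf B$.*

Indeed, with origin at $z$, the space $\Omega$ is $W_z$-equivariantly $(V\otimes\mathbf C)\times\mathbf R$. Let $\xi\in V$ be small and general. The two homomorphisms can be defined using the points $\xi$ and $i\xi$. Multiplication by $e^{i\theta}$, for $0\le\theta\le\pi/2$, deforms the paths defining the first homomorphism into those defining the second.

## 2. The representation attached to a KL element

**2.1.** In 2.1 and 2.2, $W'=W_0\ltimes Q_0$ is an affine Weyl group and $v=1$. Let $G_0$ be the simply connected complex group with root lattice $Q_0$. We regard representations of $W_0$ as representations of $W'$.

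The *support* of $\rho\in\operatorname{Irr}(W_0)$ is the unipotent class attached to it by Springer's correspondence. Let $d(\rho)$ be the dimension of the Springer fibre $\mathcal B_u$ at a point $u$ of the support. We have $d(\rho)\le b(\rho)$, with equality exactly when the local system of $\rho$ is trivial [BM].

We recall four results. They are usually stated for the extended affine Weyl group, to which we may pass: its cells correspond bijectively to those of $W'$, and representations of $W_0$ extend to it.

(i) The cells $\mathbf c$ correspond bijectively to the unipotent classes of $G_0$, and $a(\mathbf c)=\dim\mathcal B_u$. Every cell meets a finite standard parabolic subgroup [L89, 4.8].

(ii) Let $J=\bigoplus J_{\mathbf c}$ be the asymptotic ring, with basis $(t_w)$. There is a homomorphism $\phi$ from the group ring to $J$, given by $\phi(c_w)=\sum h_{w,d,z}(1)t_z$. The sum is over distinguished involutions $d$ and elements $z$ with $a(z)=a(d)$. If $P$ is a simple $J_{\mathbf c}$-module, then exactly one composition factor of $\phi^*P$ is not killed by all $c_w$ with $a(w)\ge a(\mathbf c)$. Some $c_w$ with $w\in\mathbf c$ is nonzero on this factor, and $c_w$ is zero on it unless $\mathbf c\le_{LR}w$ [L87].

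(iii) Consider the simple $J_{\mathbf c}$-modules $P$ on which $Q_0$ acts unipotently. For each of them, $\phi^*P$ has the composition factors of $\operatorname{Hom}_{A(u)}(\chi,H^*(\mathcal B_u))$, for some irreducible representation $\chi$ of the component group $A(u)$. Every $\chi$ for which this space is nonzero occurs [L89, 4.2].

(iv) Let $\Gamma$ be the canonical left cell in $\mathbf c$, and $d$ its distinguished involution. The ring $t_dJt_d$ has basis $\{t_w;\ w\in\Gamma\cap\Gamma^{-1}\}$. As a based ring it is the representation ring of a subgroup of $G_0$. The central element attached to a representation of $G_0$ acts as the restriction of that representation [Be].

Let $E_{\mathbf c}$ be the Springer representation, with trivial local system, of the class corresponding to $\mathbf c$. Thus $b(E_{\mathbf c})=a(\mathbf c)$.

**2.2.** Let $\rho\in\operatorname{Irr}(W_0)$, and let $\mathbf c_\rho$ be the cell corresponding to its support.

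(a) *Some $c_w$ with $w\in\mathbf c_\rho$ is nonzero on $\rho$. If $c_w$ is nonzero on $\rho$, then $a(w)\le d(\rho)$, with equality only for $w\in\mathbf c_\rho$.*

In the module of (iii) attached to $\rho$, all other composition factors have smaller $d$. By induction on $d(\rho)$, the factor singled out in (ii) must be $\rho$. This proves (a).

(b) *A nonzero element $h=\sum_{w\in\mathbf c}n_wc_w$ with $n_w\in\mathbf N$ is nonzero on $E_{\mathbf c}$.*

By (iv), dimension defines a character of $t_dJt_d$ which is at least $1$ on every basis element. Let $P$ be the simple $J_{\mathbf c}$-module such that $t_dP$ is a line affording this character. The last assertion of (iv) shows that $Q_0$ acts unipotently on $P$, so (iii) applies.

Let $s$ be a simple reflection of $W_0$. Every $t_z$ appearing in $\phi(c_s)$ satisfies $sz<z$, and hence $t_dt_z=0$. Since $c_s=1-s$, the projection $P\to t_dP$ is a nonzero $W_0$-invariant linear form. The trivial representation occurs in $H^*(\mathcal B_u)$ only in degree $0$. Therefore $\chi=1$, and the factor of $\phi^*P$ singled out in (ii) is $E_{\mathbf c}$.

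Choose $x,y$ such that $c_d$ appears in $h'=c_xhc_y$. Then $\phi(h')$ has coefficients in $\mathbf N$ and involves $t_d$. The same holds for $t_d\phi(h')^nt_d$ for every $n$, so $h'$ is not nilpotent on $P$. But $h'$ kills every composition factor other than $E_{\mathbf c}$. Hence $h'$, and therefore $h$, is nonzero on $E_{\mathbf c}$. This proves (b).

We deduce the following known compatibility.

(c) *Let $W''$ be a finite standard parabolic subgroup of $W'$. If a cell of $W''$ with special representation $\sigma$ is contained in $\mathbf c$, then $E_{\mathbf c}=j_{W''}^{W_0}\sigma$.*

Take $w$ in that cell. By (b), $c_w$ is nonzero on some constituent $\sigma'$ of $E_{\mathbf c}|_{W''}$. Then
$$a(w)\le a(\sigma')\le b(\sigma')\le b(E_{\mathbf c})=a(w).$$
So $\sigma'$ is special and belongs to the cell of $w$. Thus $\sigma'=\sigma$, and (c) follows.

**2.3.** Let $S$ be a slice, let $W_0\subset W$ be the linear part of $W_S$, and let $c$ be the KL element given by $w\in\mathbf c\subset W_S$.

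Suppose that $c$ is nonzero on $E\in\operatorname{Irr}(W)$. Then $c_w$ is nonzero on a constituent $\rho$ of $E|_{W_0}$, and 2.2(a) gives
$$a(w)\le d(\rho)\le b(\rho)\le b(E).$$
If $a(w)=b(E)$, then $\rho=E_{\mathbf c}$ and $E=j_{W_0}^WE_{\mathbf c}$. Conversely, $c$ is nonzero on this representation by 2.2(b). Hence $E(c)$ is well defined, and

(a) $E(c)=j_{W_0}^WE_{\mathbf c}$ and $b(E(c))=a(w)$.

By 2.1(i) and 2.2(c), the representations $E(c)$ are exactly the elements of $\mathbf S(W)$.

**2.4.** With the numbering of 0.3(c), let $I'_k$ be the annihilator in $\mathbf H$ of $E_{k+1}\oplus\dots\oplus E_N$. By 2.3, a KL element $c$ lies in $I'_k$ if and only if $E(c)\in\{E_1,\dots,E_k\}$.

(a) *The ideal $I'_k$ is thick.*

Suppose that $\iota(\sum f_wc_w)\in I'_k$ with all $f_w\in\mathbf N[v,v^{-1}]$, and that $\iota(c_w)\notin I'_k$ for some $w$ with $f_w\ne0$. Discard the terms with $\iota(c_w)\in I'_k$. Among the remaining $w$, choose one with $a(w)$ minimal, and let $\mathbf c$ be its cell.

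By 2.3(a), $E_{\mathbf c}$ occurs in the restriction of some $E_i$ with $i>k$. By 2.2(a), the terms outside $\mathbf c$ kill $E_{\mathbf c}$. By 2.2(b), the sum of the terms in $\mathbf c$ does not. This is a contradiction.

It follows that $E(c)$ depends only on the cell of $c$. We thus have a surjective map $X_2\to\mathbf S(W)$.

## 3. Proof of 0.3

**3.1.** A *datum* is a pair $(z,\sigma)$, where $z=(e,e')\in V\times V^*$ and $\sigma$ is a special representation of $W_z$. Its *type* is $j_{W_z}^W\sigma\in\mathbf S(W)$. We consider the equivalence relation on data generated by $W$-conjugation and the following two moves.

- A *horizontal move* changes $e$ and $\sigma$, keeping $e'$ and $j_{W_z}^{W_{e'}}\sigma$ fixed.
- A *vertical move* changes $e'$ and $\sigma$, keeping $e$ and $j_{W_z}^{W_e}\sigma$ fixed.

In 3.2–3.7 we prove:

(a) *Two data of the same type are equivalent.*

We first deduce 0.3. A datum determines a cell of $W_z$, and hence a cell of $\mathbf H$. By 1.4(a), it does not matter which of the two slices through $z$ is used. By 1.3(a) and 2.2(c), a move does not change this cell. By 2.1(i), every cell of $\mathbf H$ comes from a datum.

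So (a) shows that $X_2\to\mathbf S(W)$ is injective, which proves 0.3(a). Now 0.3(b) follows from 2.3(a). So does 0.3(d), because the stratum of $su$ is defined by applying $j$ to the Springer representation of $u$ in $Z_G(s)^0$ [L15, 2.1]. Finally, 0.3(c) follows from $I_k\subset I'_k$ and the fact that $1$ is a KL element.

**3.2.** We begin with some reductions.

(a) *If $z_1-z$ is fixed by $W_z$, then $(z,\sigma)$ is equivalent to $(z_1,j_{W_z}^{W_{z_1}}\sigma)$.*

At any such point $z_1$, the group $W_z$ is parabolic in $W_{z_1}$, so the induced representation is special. It is enough to change $e$ by a horizontal move and then $e'$ by a vertical move.

Call a datum *rigid* if $\sigma$ is not obtained by $j$ from a special representation of a proper parabolic subgroup of $W_z$. Reading (a) backwards shows that every datum is equivalent to a rigid one.

Let $R_J$ be a parabolic subsystem of $R$. A datum for $R_J$ gives a datum for $R$, by adding general $W_J$-fixed vectors to $e$ and $e'$. This operation preserves equivalence. By (a), every datum for which $R_z$ has the same span as $R_J$ arises in this way, up to equivalence.

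Call a datum *standard* if it is equivalent to one with $e'=0$, and *costandard* if it is equivalent to one with $e=0$. Both properties pass from $R_J$ to $R$, by (a). Each assertion in (b) and (c) below follows from a single move.

(b) *Two standard data of the same type are equivalent, and so are two costandard data of the same type.*

(c) *A datum is costandard if $j_{W_z}^{W_{e'}}\sigma$ is special, and standard if $j_{W_z}^{W_e}\sigma$ is special.*

Adding a weight to $e$, or a coweight to $e'$, is also a move. In type $A$, every datum can be brought to $z=0$ by such moves and (a). This proves 3.1(a) in type $A$.

**3.3.** For the classical types we use bipartitions as in [L15], [L22]. These are finitely supported sequences $\lambda=(\lambda_1,\lambda_2,\dots)$ in $\mathbf N$ with $\lambda_i\ge\lambda_{i+2}$. Those of sum $k$ index $\operatorname{Irr}W(B_k)$, with $b(\lambda)=\sum(i-1)\lambda_i$. They give representations of $W(D_k)$ by restriction. We call $\lambda$ *degenerate* if $\lambda_{2i-1}=\lambda_{2i}$ for all $i$; for $k>0$ its restriction then has two constituents.

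To $\lambda$ we attach the sequence
$$x_i=\lambda_i-\lfloor i/2\rfloor\ \text{ (type }B),\qquad x_i=\lambda_i-\lfloor(i-1)/2\rfloor\ \text{ (type }D).$$
This is Lusztig's symbol [L84a, Ch. 4]. The special representations correspond to the sequences satisfying

(a) $x_{i+1}\le x_i$ and $x_{i+2}\le x_i-1$ for all $i$.

For any $\lambda$, rearranging $x$ in decreasing order gives the special member of its family.

Truncated induction of special representations from a product of groups of types $B$ and $D$ is addition of bipartitions. Indeed, $b$ is additive, and the relevant Littlewood–Richardson coefficients equal $1$. The sign representation of a factor $S_k$ contributes $(1^k)$.

**3.4. Types $B,C,D$.** The definition of equivalence is symmetric in $V$ and $V^*$, so we may assume that $R$ has type $C_n$ or $D_n$. In the usual coordinates, $z$ is a collection of $n$ points $(e_i,e'_i)$ of $\mathbf R^2$. Using 3.2(a) and integer translations, we can place all of them at the four corners $\{0,\frac12\}^2$.

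The group $W_z$ then has one factor for each corner. In type $C$, the two corners with $e_i=0$ give factors of type $B$, and the other two give factors of type $D$. In type $D$, all four factors have type $D$. We number the corners so that those of type $D$ come first.

The datum now determines four special bipartitions $\lambda^1,\dots,\lambda^4$. Their sum is determined by the type of the datum. A move can replace the bipartitions at two adjacent corners by any two special ones with the same sum. (When the sum is degenerate, we choose the constituents so that truncated induction is unchanged.) In particular, we can interchange the two corners with $e_i=0$. Such a replacement is therefore possible at any two corners.

For $k<l$, replace the corresponding sequences $x^k,x^l$ by
$$\lceil(x^k+x^l)/2\rceil,\qquad\lfloor(x^k+x^l)/2\rfloor.$$
The new sequences satisfy 3.3(a). They agree with the old ones for large $i$, since there $x_i^k-x_i^l\in\{0,1\}$. So this replacement is allowed.

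A nontrivial replacement either lowers the sum of the squares of the entries, or preserves it and lowers $\sum kx^k_i$. (Only the indices $i\le2n$ are involved.) The process therefore stops. When it stops, we have
$$x^1_i\ge x^2_i\ge x^3_i\ge x^4_i\ge x^1_i-1\quad\text{for all }i,$$
and so the four sequences are determined by their sum.

It remains to compare two data of the same type with the same four bipartitions. Up to integer translations they are conjugate under $W(B_n)$, which settles type $C$. In type $D$ there are two cases.

- If some $\lambda^k$ is not degenerate, the datum is fixed up to translation by a sign change at that corner.
- If all $\lambda^k$ are degenerate, any element of $W(B_n)-W(D_n)$ changes the type.

In both cases the two data are conjugate under $W(D_n)$, up to translation. This proves 3.1(a) for the classical types.

For the exceptional types, it is enough to show that there are at most $|\mathbf S(W)|$ equivalence classes. By [L15, 1.5], $|\mathbf S(W)|-|\mathbf S_1(W)|$ equals $1,4,0,1,5$ in types $G_2,F_4,E_6,E_7,E_8$ respectively.

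**3.5. Type $G_2$.** Data with $R_z$ of rank at most $1$ are standard. If $R_z$ has rank $2$, it equals $R_e$ or $R_{e'}$, because the proper subsystems have components of type $A$. So every datum is standard or costandard.

There are $5$ classes of each kind. The three special representations give classes of both kinds. So does the sign representation for $R_e=R_{e'}=A_1+\tilde A_1$, whose type has $b=2$ and is not special. Hence there are at most $5+5-4=6$ classes.

**3.6. Type $F_4$.** Consider first a datum for $C_2$ or $C_3$ with $R_z$ of full rank. It occupies at most two corners, and at most one of these has type $D$. By the interchanges in 3.4, it is standard or costandard. By symmetry and 3.2, the same holds for every datum in $F_4$ with $R_z$ of rank at most $3$.

Now take a rigid datum with $R_z$ of rank $4$. By 3.2(c), we may assume that $R_z$ differs from both $R_e$ and $R_{e'}$. Then $R_{e'}$ is $B_4$ or $C_3+A_1$, so $R_z$ is one of
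$$B_3+\tilde A_1,\quad 2B_2,\quad \tilde A_3+A_1,\quad 2A_1+2\tilde A_1.$$
Using $R_e$ instead, we get the same list with long and short roots interchanged. Only $2B_2$ and $2A_1+2\tilde A_1$ are on both lists. In both cases $\sigma$ is the sign representation.

For $2A_1+2\tilde A_1$ we have $R_{e'}=C_3+A_1$. Truncated induction to $C_3$ gives $(0,1)+(1,0,1)=(1,1,1)$, which is special, so the datum is costandard. For $2B_2$ we have $R_{e'}=B_4$. This determines $e'$ up to $W$ and coweights, so these data form a single class.

There are $16$ standard classes and $16$ costandard classes. The following $13$ classes are of both kinds.

- The classes of the $11$ special representations. None of them has $b=5$ or $b=6$.
- The class of the sign representation for $R_e=R_{e'}=A_2+\tilde A_2$. It has $b=6$.
- The class of $\text{sign}\boxtimes\text{reflection}$ for $R_z=2B_2$. It has $b=5$. By 3.2(a) it contains the sign datum for $B_2+A_1\subset C_3$, which is costandard, and the sign datum for $B_2+\tilde A_1\subset B_3$, which is standard.

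Hence there are at most $16+16-13+1=20$ classes.

**3.7. Types $E_6,E_7,E_8$.** In a simply laced system we identify $V$ with $V^*$. The substitutions
$$(e,e')\mapsto(\pm e+e',e'),\qquad(e,e')\mapsto(e,\pm e'+e)$$
preserve $R_z$ and are moves. So $GL_2(\mathbf Z)$ preserves each equivalence class. In particular, costandard data are standard.

Suppose that $R_z$ has full rank. Modulo weights, $e$ and $e'$ lie in the finite group $\Delta$ dual to $Q/\mathbf ZR_z$. If they generate a cyclic subgroup, Euclid's algorithm shows that the datum is standard.

We apply this to the components of the parabolic subsystem spanned by $R_z$. Applying the Borel–de Siebenthal procedure twice shows that a datum is standard unless $R_z$ appears in the following table.

| Parabolic subsystem spanned | $R_z$ | $\Delta$ |
|---|---|---|
| $D_6$ | $6A_1$ | $(\mathbf Z/2)^2$ |
| $D_7$ | $A_3+4A_1$ | $(\mathbf Z/2)^2$ |
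| $E_7$ | $D_4+3A_1$ | $(\mathbf Z/2)^2$ |
| $E_8$ | $D_6+2A_1$ or $2D_4$ | $(\mathbf Z/2)^2$ |
| $E_8$ | $2A_3+2A_1$ | $\mathbf Z/4\times\mathbf Z/2$ |
| $E_8$ | $4A_2$ | $(\mathbf Z/3)^2$ |

Each of these subsystems is unique up to conjugacy [Dy]. In each case $e,e'$ generate $\Delta$. Indeed, a cyclic subgroup would give a subsystem obtained in one Borel–de Siebenthal step, and $2A_3+2A_1$ is not obtained from $D_8$ or $E_7+A_1$ by centralizing an involution. The group $GL_2(\mathbf Z)$ is transitive on the generating pairs of each $\Delta$. Hence the class of the datum depends only on $(R_z,\sigma)$, and we may choose $e'$ conveniently.

We may also assume that the datum is rigid. On a factor of type $A$, $\sigma$ is then the sign representation. By 3.3, the only other rigid special representations which can occur are
$$\mu=(1,1,1,0,1)\ \text{ for }D_4,$$
$$\nu=(1,1,1,0,1,0,1,0,1),\quad\nu'=(1,1,1,1,1,0,1)\ \text{ for }D_6.$$
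The following data are standard.

1. *The sign datum for $6A_1$.* The special representation of $D_4$ with $b=3$ is obtained by $j$ from the sign representation of either parabolic subgroup $3A_1$ or $A_2$. Apply 3.2(a) at a point with $R_z=D_4+3A_1$. This replaces $6A_1$ by $A_2+3A_1$, which is not in the table.

2. *The sign datum for $D_4+3A_1$ in $E_8$.* The same argument at a point with $R_z=2D_4$ replaces this subsystem by $D_4+A_2$.

3. *The data given by $\mu$ on $D_4+3A_1$, and by $\nu$ or $\nu'$ on $D_6+2A_1$.* Take $R_{e'}=D_6+A_1$ in $E_7$ for the first, and $R_{e'}=D_8$ in $E_8$ for the other two. Adding $(1,0,1)$ to $\mu$, $\nu$ or $\nu'$ gives a special bipartition, so 3.2(c) applies.

4. *The datum $\mu\boxtimes\mathrm{sign}$ on $2D_4$.* Take $R_{e'}=D_8$. The identity
$$\mu+(1,0,1,0,1,0,1)=(1,1,1,0,1,0,1)+(1,0,1,0,1)$$
gives a horizontal move to a datum with $R_z=D_5+A_3$, which is not in the table.

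5. *The sign datum for $2A_3+2A_1$.* Take $R_{e'}=E_7+A_1$. Truncated induction gives a Springer representation of $E_7$ with $b=13$. There are two of these, $210_{13}$ and $420_{13}$, and both are special.

No rigid datum is left in $E_6$. One is left in $E_7$, namely the sign datum for $D_4+3A_1$. Five are left in $E_8$: the datum $\mu\boxtimes\mu$ on $2D_4$, and the sign data for $A_3+4A_1$, $4A_2$, $2D_4$ and $D_6+2A_1$. By 3.2(b), there are at most $|\mathbf S(W)|$ classes in each case. This completes the proof of 3.1(a), and hence of 0.3.

## 4. Proof of 0.4(a)

**4.1.** Let $r$ be $0$ or a prime, and let $G^{(r)}$ be the group of the same type as $G$ in characteristic $r$. We define the support of $E\in\operatorname{Irr}(W)$ in $G^{(r)}$, and the number $d_r(E)$, as in 2.1.

Let $P=LU$ be a parabolic subgroup of $G^{(r)}$, where $L$ has Weyl group $W_K$. Let $\sigma\in\operatorname{Irr}(W_K)$ have support $\gamma_L$, and let $\gamma$ be the class of $G^{(r)}$ containing $\gamma_L$.

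(a) *If $E$ occurs in $\operatorname{Ind}_{W_K}^W\sigma$, then its support meets $\gamma_LU$. Hence the closure of this support contains $\gamma$, and $d_r(E)\ge d_r(\sigma)$.*

(b) *Some constituent of $\operatorname{Ind}_{W_K}^W\sigma$ has support $\gamma$. If $\sigma$ has trivial local system, this constituent can be taken with trivial local system.*

Both statements follow from the restriction theorem [L84b, 8.3]. Let $E$ correspond to $(\gamma',\mathcal E)$, and let $f:\gamma'\cap\gamma_LU\to\gamma_L$ be the projection. The theorem says that the multiplicity of $\sigma$ in $E$ equals that of the local system of $\sigma$ in $R^{\dim\gamma'-\dim\gamma_L}f_!\mathcal E$. This gives (a).

For $\gamma'=\gamma$, the fibres of $f$ are attracting cells for a central cocharacter of $L$, so they are affine spaces. Their dimensions for $P$ and for the opposite parabolic subgroup add up to $\dim\gamma-\dim\gamma_L$. Neither exceeds half of this number [L84b, 1.2]. So the sheaf above is $\mathcal E|_{\gamma_L}$. For $u\in\gamma_L$, the map $A_L(u)\to A_{G^{(r)}}(u)$ is injective, because the centralizer of a torus in a connected group is connected. This gives (b).

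Take $r=0$ and use 2.2(a). We see that the analogue of discreteness for $W_a$ holds exactly for the distinguished unipotent classes of $G$. By [L89], these correspond to the finite cells.

**4.2.** We next compare characteristic $0$ with characteristic $r$.

(a) *Let $r$ be a prime, and assume that $e'$ has $r$-power order modulo coweights. If $\rho$ occurs in $E|_{W_{e'}}$, then $d(\rho)\le d_r(E)$. Here $d(\rho)$ is computed in the complex group with root system $R_{e'}$.*

We work with the split simply connected group $\mathcal G$ and a split maximal torus $\mathcal T$. The base is a complete discrete valuation ring $O$ of characteristic $0$, with algebraically closed residue field of characteristic $r$. After enlarging $O$, choose $x\in\mathcal T(O)$ of $r$-power order whose centralizer $H$ in the generic fibre has root system $R_{e'}$. The reduction of $x$ is $1$.

Let $\tilde{\mathcal G}$ be the scheme of pairs $(g,B)$ with $g\in B$. Let $\mathcal K$ be the direct image of $\bar{\mathbf Q}_l$, for $l\ne r$, under $\tilde{\mathcal G}\to\mathcal G\times\mathcal T$. This map is proper, small and birational onto its image, and its source is smooth over $O$. So $\mathcal K$ is, up to shift, the intersection complex of the image. It is therefore equivariant for the action of $W$ on $\mathcal T$.

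The restriction $\mathcal K_x$ of $\mathcal K$ to $\mathcal G\times\{x\}$ thus carries an action of $W_{e'}$. Its two fibres are as follows.

- The special fibre is the Springer sheaf of $G^{(r)}$, with its $W$-action restricted to $W_{e'}$.
- The geometric generic fibre is supported on the conjugates of $xH_{\rm uni}$. Its restriction to $xH_{\rm uni}$ is the Springer sheaf of $H$, with its $W_{e'}$-action.

The fibre of $\tilde{\mathcal G}\to\mathcal T$ over $x$ is smooth over $O$. Hence the special fibre of $\mathcal K_x$ is the complex of nearby cycles of its generic fibre. The same holds for the $\rho$-isotypic summand.

On the generic fibre, this summand has support of dimension $|R|-2d(\rho)$. So its support on the special fibre has at most that dimension. The latter support contains the support of $E$, which has dimension $|R|-2d_r(E)$. This proves (a).

(b) *For any $e'$ and any constituent $\rho$ of $E|_{W_{e'}}$, we have $d(\rho)\le\max_rd_r(E)$.*

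The system $R_{e'}$ is parabolic in some $R_{e'_1}$ of full rank. By 4.1(a), we may assume that $R_{e'}$ itself has full rank. Then $e'$ has prime power order modulo coweights, and (a) applies, unless $R_{e'}=A_5+A_2+A_1$ in $E_8$.

In that case $\rho$ is special and $d(\rho)=b(\rho)$. Moreover, $W_{e'}$ is the linear part of a finite parabolic subgroup of $W_a$. So some $c_w$ with $w\in W_a$ and $a(w)=b(\rho)$ is nonzero on $E$. By 2.2(a), $b(\rho)\le d_0(E)$. This proves (b).

**4.3.** For a representation $M$ of $W$, let $a(M)$ be the largest value of $b(E(c))$, where $c$ runs over the KL elements which are nonzero on $M$. Thus $\mathbf H^{>d}$ annihilates $M$ if and only if $a(M)\le d$.

By 2.2(a), $a(M)$ is the maximum of $d(\rho)$ over the constituents $\rho$ of the restrictions of $M$ to the groups $W_{e'}$ and $W_e$. For $W_e$, the number $d(\rho)$ is computed in the dual group.

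(a) *We have $a(E)\ge d_r(E)$ in each of the following cases: (i) $r=0$; (ii) $E$ has trivial local system in characteristic $r$; (iii) $r=2$ and $W$ has type $B$ or $D$.*

Case (i) comes from the slice $e'=0$. In case (ii) we have $E\in\mathbf S(W)$, so $a(E)=b(E)=d_r(E)$ by 2.3.

In case (iii), let $\lambda$ be a bipartition of $E$. Set
$$y_i=\lambda_i-2(i-1)\ \text{ (type }B),\qquad y_i=\lambda_i-4\lfloor(i-1)/2\rfloor\ \text{ (type }D).$$
Rearranging $y$ in decreasing order gives the sequence of a bipartition $\lambda'$. By the description of the Springer correspondence in characteristic $2$ [LS], we have $d_2(E)=b(\lambda')$.

For $k=1,\dots,4$, put $x_i^k=\lfloor(y_i+4-k)/4\rfloor$. These are the sequences of four bipartitions $\lambda^k$ with sum $\lambda$, one for each corner in 3.4. The restriction of $E$ to the corresponding group $W_z$ contains a constituent of $\lambda^1\boxtimes\dots\boxtimes\lambda^4$.

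Taking floors commutes with decreasing rearrangement. So the special members of the four families have sum $\lambda'$. Hence a KL element $c$ with $b(E(c))=b(\lambda')$ is nonzero on $E$. This proves (a).

**4.4.** Assume that $E\in\mathbf S(W)$ is not distinguished. We use the maps $\Phi$ and $\Phi^{(r)}$ of [L22, 0.4, 0.5], from conjugacy classes of $W$ to $\mathbf S(W)$.

By [L22, 0.6(a)], we have $E=\Phi(C)$, where $C$ contains a distinguished conjugacy class $C_1$ of a proper parabolic subgroup $W_K$. By [L22, 0.5(a)], the representation $\sigma=\Phi^{(r)}(C_1)$ of $W_K$ is independent of $r$. Set $M=\operatorname{Ind}_{W_K}^W\sigma$.

In characteristic $r$, the class $\gamma$ of 4.1 has Springer representation $\Phi^{(r)}(C)$; see [L11, 1.1 and §4]. By 4.1, $\Phi^{(r)}(C)$ occurs in $M$, and
$$d_r(E')\le b(\Phi^{(r)}(C))$$
for every constituent $E'$ of $M$. Taking $E'=\Phi^{(0)}(C)$ and applying 4.2(a) with $e'=0$, we get $b(\Phi^{(0)}(C))\le b(\Phi^{(r)}(C))$.

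By [L15, 4.1], $\Phi^{(r)}(C)$ differs from $\Phi^{(0)}(C)$ for at most one $r$. If there is such an $r$, then $\Phi(C)=\Phi^{(r)}(C)$; otherwise $\Phi(C)$ is the common value. Therefore $E$ occurs in $M$, and $d_r(E')\le b(E)$ for all $r$ and all constituents $E'$ of $M$.

The map $\Phi$ and the distinguished classes depend only on the Coxeter group [L15], [L22, 0.1]. So the same inequalities hold for the dual group. By 4.2(b), $a(M)\le b(E)$. Hence $E$ is not discrete.

**4.5.** Now assume that $E$ is distinguished. By [L22, 0.5(a)], it has trivial local system in every characteristic $r$. Let $\gamma_r$ be its support. Suppose that $E$ occurs in $M=\operatorname{Ind}_{W_K}^W\sigma$, with $W_K$ proper, $\sigma$ irreducible and $a(M)\le b(E)$.

(a) *If 4.3(a) applies in characteristic $r$ to the constituent given by 4.1(b), then $\gamma_r$ contains the support of $\sigma$. In particular, $\gamma_r$ is not distinguished.*

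Indeed, that constituent $E'$ satisfies $d_r(E')\le a(M)\le b(E)=d_r(E)$. By 4.1(a), its support lies in the closure of $\gamma_r$. So its support equals $\gamma_r$.

In types $B,C,D$, the class $\gamma_2$ is distinguished [L22, 1.4, 1.6, 1.8]. This contradicts (a). In the other types, (a) with $r=0$ gives a contradiction unless $\gamma_0$ is not distinguished. By [L22, 1.11–1.15], this leaves six cases.

| $W$ | $E$ | $\gamma_0$ |
|---|---|---|
| $G_2$ | $2_2$ | $\tilde A_1$ |
| $F_4$ | $16_5,\ 6_6$ | $C_3(a_1),\ \tilde A_2+A_1$ |
| $E_8$ | $3240_9,\ 1400_{11},\ 4536_{13}$ | $D_7(a_1),\ A_7,\ D_5+A_2$ |

In each case the Bala–Carter Levi subgroup of $\gamma_0$ is a maximal proper Levi subgroup. By (a), its Weyl group is conjugate to $W_K$.

In types $G_2$ and $F_4$, the nontrivial automorphism of the Coxeter graph fixes $E$. It also preserves the function $a$, by the formula in 4.3. So the image of $W_K$ under this automorphism must again be conjugate to $W_K$. This is false in all three cases.

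In type $E_8$, the support of $\sigma$ is either a regular class or the class $(11,3)$ of $D_7$. Its component group in the adjoint group is trivial, so $\sigma\in\mathbf S_1(W_K)$. Hence $\sigma$ has trivial local system in every characteristic, and (a) applies for every $r$. But $\gamma_r$ is distinguished for some $r$.

This contradiction shows that $E$ is discrete, and completes the proof of 0.4(a).

## References

[Be] R. Bezrukavnikov, *On tensor categories attached to cells in affine Weyl groups*, Adv. Stud. Pure Math. 40 (2004), 69–90.

[BM] W. Borho and R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981), 707–710; *Partial resolutions of nilpotent varieties*, Astérisque 101–102 (1983), 23–74.

[Br] E. Brieskorn, *Die Fundamentalgruppe des Raumes der regulären Orbits einer endlichen komplexen Spiegelungsgruppe*, Invent. Math. 12 (1971), 57–61.

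[Ch] I. Cherednik, *Double affine Hecke algebras*, London Math. Soc. Lecture Note Ser. 319, 2005.

[Dy] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.

[HS] R. Hotta and T. A. Springer, *A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups*, Invent. Math. 41 (1977), 113–127.

[KL] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[L84a] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. of Math. Studies 107, 1984.

[L84b] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984), 205–272.

[L87] G. Lusztig, *Cells in affine Weyl groups, II*, J. Algebra 109 (1987), 536–548; *III*, J. Fac. Sci. Univ. Tokyo 34 (1987), 223–243.

[L89] G. Lusztig, *Cells in affine Weyl groups, IV*, J. Fac. Sci. Univ. Tokyo 36 (1989), 297–328.

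[L11] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes*, Represent. Theory 15 (2011), 494–530.

[L15] G. Lusztig, *On conjugacy classes in a reductive group*, Progr. Math. 312 (2015), 333–363.

[L18] G. Lusztig, *Special representations of Weyl groups: a positivity property*, Adv. Math. 327 (2018), 161–172.

[L22] G. Lusztig, *Distinguished strata in a reductive group*, Represent. Theory 26 (2022), 698–713; arXiv:2107.01666.

[LS] G. Lusztig and N. Spaltenstein, *On the generalized Springer correspondence for classical groups*, Adv. Stud. Pure Math. 6 (1985), 289–316.

[St] B. Sturmfels, *Gröbner bases and convex polytopes*, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

[vdL] H. van der Lek, *The homotopy type of complex hyperplane complements*, thesis, Nijmegen, 1983.
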